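\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{charter,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{ft}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Ql{\bar{\mathbb{Q}}_{\ell}}
\def\bA{\mathbf{A}}
\def\cC{\mathcal{C}}
\def\pH{{}^p\mathcal{H}}
\def\GL{\mathrm{GL}}
\def\Id{\mathrm{Id}}
\def\Perv{\mathrm{Perv}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Normality of monodromy in the convolution group via local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
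Consider a family of perverse sheaves on a fixed abelian variety in characteristic zero. Liu proved that if the family is semisimple, then the monodromy group of a very general character twist is a reductive normal subgroup of the convolution group of the generic fiber. We give a short proof, which also shows that normality holds without semisimplicity.

Over a rational base, the characters through which monodromy can act on a line form a finite set independent of the twist. Normality then follows from Chevalley's theorem and the Leray spectral sequence. An arbitrary base is handled by a finite pushforward.
\end{abstract}

\section{Introduction}
\subsection{Background}
The Lawrence--Venkatesh approach to Diophantine finiteness \cite{LV} needs local systems with large monodromy. Lawrence and Sawin \cite{LS} obtain them from families of hypersurfaces in an abelian variety, by taking cohomology with coefficients in a rank one local system. They control the monodromy through the convolution groups of Kr\"amer and Weissauer \cite{KW}. Subvarieties of higher codimension are treated in \cite{JKLM}.

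In these works the convolution group behaves like the generic Mumford--Tate group of a variation of Hodge structure, in which the connected monodromy group is normal by a theorem of Andr\'e \cite[Thm.~1]{And}. Liu \cite{Liu} proves the corresponding theorem for convolution groups. Our purpose is to simplify its proof.

\subsection{Convolution groups and monodromy groups}
\begin{set}\label{set}
Throughout, $A$ is an abelian variety of dimension $g$ and $X$ is an integral variety of dimension $d$, both over an algebraically closed field $k$ of characteristic zero. We write $F$ for the function field of $X$, and $p_A,p_X$ for the projections from $A\times X$. Thus $A_F$ is the generic fiber of $p_X$.
\end{set}

Fix a prime $\ell$. A character $\chi:\pi_1(A)\to\Ql^{\times}$ defines a rank one lisse sheaf $L_\chi$ on $A$, and by pullback on every scheme over $A$. For $P\in D^b_c(A_F)$, the absolute Galois group $\Gamma_F$ acts on
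\[\omega_\chi(P):=H^0(A_{\bar F},P\otimes L_\chi).\]
The \emph{monodromy group} $M_\chi(P)$ is the Zariski closure of the image of $\Gamma_F$ in $\GL(\omega_\chi(P))$. When $P$ is perverse and $\chi$ is general, $M_\chi(P)$ is a closed subgroup of the \emph{convolution group} $G_\chi(P)\subset \GL(\omega_\chi(P))$, recalled in Section \ref{sec:KW}. For $P=K|_{A_F}$ with $K\in D^b_c(A\times X)$, these are the groups $\Mon(K,\chi)$ and $G_{\omega_\chi}(K|_{A_\eta})$ of \cite{Liu}.

\subsection{Statements}
Here ``general'' means outside a strict closed subset, and ``very general'' outside countably many such subsets, in each component of the space of characters (Definition \ref{df:general}).

\begin{thm}\label{thm:main}
Let $K\in D^b_c(A\times X)$ be such that $P:=K|_{A_F}$ is perverse. Then the following hold for very general $\chi$.
\begin{enumerate}
\item\label{it:normal} The group $G_\chi(P)$ is defined, and $M_\chi(P)$ is a closed normal subgroup of it.
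\item\label{it:reductive} If $K$ is semisimple in $D^b_c(A\times X)$, then both groups are reductive.
\end{enumerate}
When $g>0$, these conclusions hold for uncountably many $\chi$.
\end{thm}

A relative perverse sheaf is perverse on every fiber of $p_X$. So Theorem \ref{thm:main} contains Liu's main theorem \cite[Thm.~1.3.3]{Liu}, together with its precise form \cite[Thm.~5.3.1]{Liu}. There $K$ is assumed semisimple for Part \ref{it:normal} as well.

Liu first shows that $M_\chi(P)$ is reductive. This uses the decomposition theorem for arbitrary semisimple perverse sheaves, that is, Kashiwara's conjecture (see \cite{Dri}). Reductivity allows normality to be tested on invariant vectors. These are computed by the global invariant cycle theorem, after every representation of $G_\chi(P)$ has been lifted to a semisimple complex on $A\times X$ by the theory of relative perversity \cite{HS}.

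We prove normality first, and obtain the reductivity of $M_\chi(P)$ as a consequence. None of the three tools above is then needed. In exchange, one must control all eigenvectors of monodromy, and not only the invariant ones.

\begin{thm}\label{thm:eigen}
Suppose that $X$ is open in $\bA^d_k$. Let $K\in D^b_c(A\times X)$ be such that $Q:=K|_{A_F}$ is perverse. Then for general $\chi$, every eigenspace of $\Gamma_F$ in $\omega_\chi(Q)$ equals $\omega_\chi(Q')$ for some perverse subsheaf $Q'\subset Q$.
\end{thm}

The difficulty is that the eigencharacters could move with $\chi$. Over an open subset of $\bA^d_k$ they cannot: a character is determined by its local monodromies, and the eigenvalues of local monodromy lie in a finite set independent of $\chi$ (Lemma \ref{lm:finite}). This observation and the reduction to a rational base (Section \ref{sec:normal}) are the new steps.

Two ideas are borrowed. Testing normality on eigenspaces (Lemma \ref{lm:criterion}) is the method of \cite{And}. Lemma \ref{lm:fixed} is a variant of Liu's theorem of the fixed part \cite[Thm.~5.2.1]{Liu} without semisimplicity. Its proof computes the cohomology of $A\times X$ through both projections, as in that theorem and earlier in \cite{LS}.

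\begin{rk}
Like \cite{Liu}, we take as given the Kr\"amer--Weissauer formalism (Facts \ref{ft:vanish} and \ref{ft:tannaka}), which is needed to define $G_\chi(P)$. Its construction in \cite{KW} does involve the decomposition theorem. We obtain the reductivity of $M_\chi(P)$ for very general $\chi$, which is what the main theorem of \cite{Liu} requires. The auxiliary result \cite[Lem.~5.1.1]{Liu} gives it for more characters, and is not reproved here.
\end{rk}

\subsection*{Notation and conventions}
Sheaves and representations have coefficients in $\Ql$, and characters are continuous. For a representation $V$ of a group $\Gamma$ and a character $\lambda$ of $\Gamma$, the \emph{eigenspace} $V^\lambda$ consists of the vectors $v$ with $\gamma v=\lambda(\gamma)v$ for all $\gamma\in\Gamma$. A complex is \emph{semisimple} if it is a finite direct sum of shifts of simple perverse sheaves. Reductive groups may be disconnected. To \emph{shrink} $X$ is to replace it by a dense open subset. This does not affect $F$ or any object on $A_F$.

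\section{Recollections on constructible sheaves}
The material in this section is standard.

\subsection{Generic fibers}
We call $K\in D^b_c(A\times X)$ a \emph{model} of $K|_{A_F}$.

\begin{lm}\label{lm:generic}
The functor $K\mapsto K|_{A_F}[-d]$ is t-exact for the perverse t-structures on $A\times X$ and $A_F$. It takes a simple perverse sheaf to a simple one or to zero.
\end{lm}
\begin{proof}
By \cite[4.0]{BBD}, a complex $K$ lies in ${}^pD^{\le0}$ (resp.\ ${}^pD^{\ge0}$) if and only if, for every scheme-theoretic point $y$, the complex $i_y^*K$ (resp.\ $i_y^!K$) sits in degrees at most (resp.\ at least) $-\dim\overline{\{y\}}$. At a point $y\in A_F$, the schemes $A_F$ and $A\times X$ have the same local ring, hence the same $i_y^*K$ and $i_y^!K$. On passing to $A_F$, the dimension of $\overline{\{y\}}$ drops by $d$. This gives t-exactness.

By \cite[Thm.~4.3.1]{BBD}, the simple perverse sheaves are the $j_{!*}(L[\dim Z])$, where $j$ is the immersion of a smooth irreducible subvariety $Z$ and $L$ is an irreducible lisse sheaf on $Z$. Restriction to the generic fiber commutes with $j_!$ and $Rj_*$, so our functor takes this object to $(j_F)_{!*}(L|_{Z_F}[\dim Z-d])$, where $Z_F=Z\cap A_F$. If $Z_F$ is nonempty, then it is smooth and irreducible of dimension $\dim Z-d$, with the same function field as $Z$. The Galois group of that field surjects onto $\pi_1(Z)$, so $L|_{Z_F}$ is irreducible.
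\end{proof}

\subsection{Local acyclicity and nearby cycles}
What matters in the next two facts is that $U$ and $R\Psi Q$ do not depend on $L$.

\begin{ft}[{\cite[Thm.~2.13 and Appendice]{Del}}]\label{ft:acyclic}
Every $K\in D^b_c(A\times X)$ is locally acyclic over some dense open subset $U\subset X$. For every lisse sheaf $L$ on $A\times X$, the complex $K\otimes L$ is then locally acyclic over $U$, and all $R^ip_{X*}(K\otimes L)$ are lisse on $U$.
\end{ft}

\begin{ft}[{\cite[Exp.~XIII, 2.1]{SGA7}, \cite[Thm.~3.2]{Del}; see also \cite[Sec.~4]{Ill}}]\label{ft:nearby}
Let $O\supset k$ be a strictly henselian discrete valuation ring, with fraction field $F'$ and residue field $\kappa$. For $Q\in D^b_c(A_{F'})$, the complex of nearby cycles $R\Psi Q$ is an object of $D^b_c(A_\kappa)$ on which the inertia group $\Gamma_{F'}\cong\hat\Z$ acts. For every lisse sheaf $L$ on $A_O$, proper base change and the projection formula give an equivariant isomorphism
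\[H^0(A_{\overline{F'}},Q\otimes L)\cong H^0(A_\kappa,R\Psi Q\otimes L|_{A_\kappa}),\]
where inertia acts on the right through its action on $R\Psi Q$.
\end{ft}

\section{Cotori}
A character of $\pi_1(A)\cong\hat\Z^{2g}$ factors uniquely as $\chi=\chi_{\ell'}\chi_\ell$, with $\chi_{\ell'}$ of finite order prime to $\ell$ and $\chi_\ell$ a pro-$\ell$ character. Put $R_n=\Ql\otimes_{\Z_\ell}\Z_\ell[[T_1,\dots,T_n]]$. The \emph{cotorus} of Gabber and Loeser \cite[Sec.~3.2]{GL} is the integral scheme $\cC(A)_\ell=\Spec R_{2g}$. Its $\Ql$-points are identified with the pro-$\ell$ characters by $T_i=\chi_\ell(\gamma_i)-1$, where $\gamma_1,\dots,\gamma_{2g}$ is a basis of $\pi_1(A)$.

\begin{df}\label{df:general}
A property holds for \emph{general} (resp.\ \emph{very general}) $\chi$ if, for each $\chi_{\ell'}$, it holds for all $\chi_{\ell'}\chi_\ell$ with $\chi_\ell$ outside a strict closed subset (resp.\ a countable union of strict closed subsets) of $\cC(A)_\ell$.
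\end{df}

Finitely many general conditions can be imposed at once, and so can countably many very general ones.

\begin{lm}\label{lm:uncountable}
If $g>0$, then uncountably many pro-$\ell$ characters lie outside any given countable union of strict closed subsets of $\cC(A)_\ell$.
\end{lm}
\begin{proof}
Every $t\in(\ell\Z_\ell)^{2g}$ defines a pro-$\ell$ character $\gamma_i\mapsto1+t_i$. So it suffices to show, for $n\ge1$ and nonzero $h_1,h_2,\ldots\in R_n$, that there are uncountably many points of $(\ell\Z_\ell)^n$ at which no $h_i$ vanishes. For $n=1$, each $h_i$ has finitely many zeros by Weierstrass preparation. For $n>1$, expand each $h_i$ in $T_2,\dots,T_n$ and choose a nonzero coefficient $c_i\in R_1$. There are uncountably many $t_1\in\ell\Z_\ell$ at which no $c_i$ vanishes. For each of them, apply induction to the nonzero series $h_i(t_1,T_2,\dots,T_n)$.
\end{proof}

\section{Kr\"amer--Weissauer theory}\label{sec:KW}
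\subsection{Generic vanishing}
\begin{ft}[{\cite[Thm.~1.1]{KW}, \cite{Wei}}]\label{ft:vanish}
Let $S\in\Perv(A_{\bar F})$. For general $\chi$, one has
\begin{equation}\label{eq:vanish}
H^i(A_{\bar F},S\otimes L_\chi)=0\quad\text{for all }i\ne0.
\end{equation}
\end{ft}

Let $\Perv^\chi(A_F)\subset\Perv(A_F)$ be the Serre subcategory of those $Q$ for which every simple subquotient $S$ of $Q|_{A_{\bar F}}$ satisfies \eqref{eq:vanish}. Its objects satisfy \eqref{eq:vanish} themselves, so $\omega_\chi$ is exact on it. Perverse sheaves have finite length, so a given $Q$ lies in $\Perv^\chi(A_F)$ for general $\chi$.

\subsection{Sheaf convolution}
Write $m$ for the addition of $A$, and $\delta_0$ for the rank one skyscraper sheaf at the origin. Convolution is defined by $Q*Q'=Rm_*(Q\boxtimes Q')$.

\begin{ft}[{\cite[Thm.~13.2]{KW}; over nonclosed fields, \cite{LS} and \cite[Secs.~3--4]{JKLM}}]\label{ft:tannaka}
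The quotient of $\Perv^\chi(A_F)$ by the Serre subcategory of objects of Euler characteristic zero is a neutral Tannakian category, with product $\pH^0(Q*Q')$ and unit $\delta_0$. The K\"unneth isomorphism makes $\omega_\chi$ an exact tensor functor from this category to representations of $\Gamma_F$. Pullback along a finite extension of $F$ is an exact tensor functor compatible with $\omega_\chi$.
\end{ft}

For $Q\in\Perv^\chi(A_F)$, the convolution group $G_\chi(Q)$ is the image in $\GL(\omega_\chi(Q))$ of the group of tensor automorphisms of the fiber functor $\omega_\chi$. Equivalently, it is the Tannakian group of the subcategory generated by $Q$. As $\Gamma_F$ acts by tensor automorphisms, one has $M_\chi(Q)\subset G_\chi(Q)$. We use three further formal consequences of Fact \ref{ft:tannaka}.
\begin{itemize}
\item[(T1)] Put $Q_0=\delta_0$ and $Q_{n+1}=\pH^0(Q_n*Q)$. Then $\omega_\chi(Q_n)=\omega_\chi(Q)^{\otimes n}$ as representations of $\Gamma_F$, and $\omega_\chi$ takes subobjects of $Q_n$ to $G_\chi(Q)$-stable subspaces.
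\item[(T2)] For a subobject $Q'\subset Q$, restriction to $\omega_\chi(Q')$ maps $G_\chi(Q)$ onto $G_\chi(Q')$, and $M_\chi(Q)$ onto $M_\chi(Q')$.
\item[(T3)] For a finite extension $F'/F$, one has $G_\chi(Q|_{A_{F'}})\subset G_\chi(Q)$.
\end{itemize}

\section{Main results}
We begin with the criterion that links Theorems \ref{thm:main} and \ref{thm:eigen}.

\begin{lm}[{cf.\ \cite[Lem.~1]{And}}]\label{lm:criterion}
Let $G\subset\GL(V)$ be an algebraic group over $\Ql$, and let $M$ be the Zariski closure of a subgroup $\Gamma\subset G(\Ql)$. If for every $n\ge0$ each eigenspace of $\Gamma$ in $V^{\otimes n}$ is $G$-stable, then $M$ is normal in $G$.
\end{lm}
\begin{proof}
By Chevalley's theorem \cite[Thm.~5.1]{Bor}, $M$ is the stabilizer of a line $D$ in a representation $W$ of $\GL(V)$. After twisting by a power of the determinant, the matrix coefficients of $W$ are polynomial functions on $\End(V)$. They embed $W$ into a sum of copies of $\Sym(V^{\oplus\dim V})$, hence into a sum of tensor powers of $V$. So we may take $W$ to be a finite sum of such powers.

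The line $D$ lies in an eigenspace $W^\lambda$ of $\Gamma$, which is $G$-stable by hypothesis. For $x\in G(\Ql)$, the line $xD$ lies in $W^\lambda$ too. It is therefore stable under $\Gamma$, and so under $M$. This says that $x^{-1}Mx\subset M$.
\end{proof}

\subsection{Fixed part}
\begin{lm}\label{lm:fixed}
If $Q\in\Perv(A_F)$ has a model, then it has a subobject $Q^0$ such that $\omega_\chi(Q^0)=\omega_\chi(Q)^{\Gamma_F}$ for general $\chi$.
\end{lm}
\begin{proof}
Let $K$ be a model. Shrink $X$ so that it is smooth and Fact \ref{ft:acyclic} holds with $U=X$. Put $C=Rp_{A*}K\in D^b_c(A)$, and let $C_F$ be its pullback to $A_F$. The adjunction map $p_A^*C\to K$ restricts to a morphism $\epsilon:C_F\to Q$. Define $Q^0$ as the image of
\[\pH^0(\epsilon):\pH^0(C_F)\to Q.\]
For general $\chi$, the category $\Perv^\chi(A_F)$ contains $Q$ and the finitely many nonzero $\pH^j(C_F)$. Fix such a $\chi$. We compute the image of $\omega_\chi(\epsilon)$ in two ways.

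By \eqref{eq:vanish} for the $\pH^j(C_F)$, the functor $\omega_\chi$ turns both arrows
\[C_F\leftarrow{}^p\tau^{\le0}C_F\to\pH^0(C_F)\]
into isomorphisms. So $\omega_\chi(\epsilon)$ has the same image as $\omega_\chi(\pH^0(\epsilon))$. By exactness, this image is $\omega_\chi(Q^0)$.

On the other hand, $R^ip_{X*}(K\otimes L_\chi)$ is lisse, with geometric generic stalk $H^i(A_{\bar F},Q\otimes L_\chi)$. Hence it vanishes for $i\neq0$. The projection formula and the Leray spectral sequence give
\begin{align*}
\omega_\chi(C_F)=H^0(A,C\otimes L_\chi)&=H^0(A\times X,K\otimes L_\chi)\\
&=H^0\bigl(X,R^0p_{X*}(K\otimes L_\chi)\bigr)=\omega_\chi(Q)^{\Gamma_F}.
\end{align*}
The last step holds because $\Gamma_F$ surjects onto $\pi_1(X)$. The composite pulls a class back along $p_A$, applies the adjunction map and restricts to $A_{\bar F}$, so it is $\omega_\chi(\epsilon)$. Thus the image of $\omega_\chi(\epsilon)$ is also $\omega_\chi(Q)^{\Gamma_F}$.
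\end{proof}

\subsection{Eigencharacters}
\begin{lm}\label{lm:finite}
Suppose that $X$ is open in $\bA^d_k$ and that $Q\in\Perv(A_F)$ has a model. Let $\Sigma$ be the set of characters $\lambda$ of $\Gamma_F$ with $\omega_\chi(Q)^\lambda\ne0$ for at least one $\chi$. Then $\Sigma$ is finite, and its elements factor through $\pi_1(U)$ for some dense open subset $U\subset X$.
\end{lm}
\begin{proof}
By Fact \ref{ft:acyclic}, there is a dense open $U\subset X$ such that $\Gamma_F$ acts on every $\omega_\chi(Q)$ through $\pi_1(U)$. Let $D_1,\dots,D_r$ be the prime divisors of $\bA^d_k$ disjoint from $U$. Choose a topological generator $\sigma_i\in\Gamma_F$ of an inertia group at $D_i$.

Apply Fact \ref{ft:nearby} to the strict henselization of $\bA^d_k$ at the generic point of $D_i$. Its residue field $\kappa$ is algebraically closed, so the endomorphism algebra of $R\Psi Q$ in $D^b_c(A_\kappa)$ is finite dimensional. Hence there is a nonzero polynomial $q_i$ with $q_i(\sigma_i)=0$ on $R\Psi Q$. Then $q_i(\sigma_i)=0$ on $\omega_\chi(Q)$ for \emph{every} $\chi$. So $\lambda(\sigma_i)$ is a root of $q_i$ for all $\lambda\in\Sigma$.

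It remains to see that a character of $\pi_1(U)$ is determined by its values at the $\sigma_i$. We check that the $\sigma_i$ generate $\pi_1(U)^{\mathrm{ab}}$ topologically. If not, $F$ has a cyclic extension of degree $n>1$ that is unramified at every prime divisor of $\bA^d_k$. By Kummer theory it is $F(h^{1/n})$, where every irreducible polynomial occurs in $h\in F^\times$ with exponent divisible by $n$. Since $k$ is algebraically closed, $h$ is an $n$-th power, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Take $\Sigma$ and $U$ from Lemma \ref{lm:finite}, and shrink $X$ to $U$. For $\lambda\in\Sigma$, let $N_\lambda$ be the pullback to $A\times X$ of the rank one lisse sheaf on $X$ defined by $\lambda$. The perverse sheaf $Q\otimes N_\lambda^{-1}$ has the model $K\otimes N_\lambda^{-1}$, and
\[\omega_\chi(Q\otimes N_\lambda^{-1})=\omega_\chi(Q)\otimes\lambda^{-1}.\]
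By Lemma \ref{lm:fixed}, the subobject $Q^\lambda:=(Q\otimes N_\lambda^{-1})^0\otimes N_\lambda$ of $Q$ satisfies $\omega_\chi(Q^\lambda)=\omega_\chi(Q)^\lambda$ for general $\chi$. As $\Sigma$ is finite, a general $\chi$ works for all $\lambda\in\Sigma$ at once. The remaining eigenspaces are zero.
\end{proof}

\begin{eg}
Lemma \ref{lm:finite} fails over an arbitrary base. If $X=A$ and $K$ is the constant sheaf on the diagonal, then $\pi_1(X)$ acts on the line $\omega_\chi(K|_{A_F})$ by $\chi$ itself. This is the reason for Step 2 below.
\end{eg}

\subsection{Normality}\label{sec:normal}
\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{it:normal})]
\emph{Step 1: $X$ is open in $\bA^d_k$.} The convolution powers $P_n$ of (T1) have models. Indeed, $p_A^*\delta_0$ is a model of $P_0$. If $K_n$ is a model of $P_n$, then
\[B=R(m\times\Id_X)_*(p_{13}^*K_n\otimes p_{23}^*K)\]
is a model of $P_n*P$, where $p_{13},p_{23}:A\times A\times X\to A\times X$ are the projections. By Lemma \ref{lm:generic}, $\pH^d(B)[-d]$ is then a model of $P_{n+1}$.

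For very general $\chi$, all the $P_n$ lie in $\Perv^\chi(A_F)$ and satisfy the conclusion of Theorem \ref{thm:eigen}. By (T1), every eigenspace of $\Gamma_F$ in every $\omega_\chi(P)^{\otimes n}$ is then $G_\chi(P)$-stable. Lemma \ref{lm:criterion} gives normality.

\emph{Step 2: $X$ is arbitrary.} After shrinking $X$, choose a finite \'etale morphism $X\to Y$ onto an open subset of $\bA^d_k$. Let $E\subset F$ be the function field of $Y$, take $\bar E=\bar F$, and let $f:A_F\to A_E$ be the induced morphism. Put
\[Q=f_*(P\oplus\delta_0)\in\Perv(A_E).\]
The direct image of $K\oplus p_A^*\delta_0$ on $A\times Y$ is a model of $Q$. By Step 1, for very general $\chi$, one has $Q\in\Perv^\chi(A_E)$ and $M_\chi(Q)$ is normal in $G_\chi(Q)$. Fix such a $\chi$.

As $f$ is finite \'etale, $P\oplus\delta_0$ is a direct summand of $f^*Q$. In particular, $P\in\Perv^\chi(A_F)$. We claim that inside $\GL(\omega_\chi(Q))$,
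\begin{equation}\label{eq:intersect}
M_\chi(f^*Q)=M_\chi(Q)\cap G_\chi(f^*Q).
\end{equation}
The left side is clearly contained in the right side. For the converse, note that $\omega_\chi(f_*\delta_0)\subset\omega_\chi(Q)$ is the permutation representation of $\Gamma_E$ on $\Gamma_E/\Gamma_F$. Let $e$ be the basis vector of the trivial coset. Its stabilizer in $\Gamma_E$ is $\Gamma_F$. It spans the line given by the summand $\delta_0$ of $f^*Q$, and $\delta_0$ is the unit object, so $G_\chi(f^*Q)$ fixes $e$.

Since $\Gamma_F$ has finite index in $\Gamma_E$, every element of $M_\chi(Q)$ can be written as $\gamma x$ with $\gamma\in\Gamma_E$ and $x\in M_\chi(f^*Q)$. If it lies in $G_\chi(f^*Q)$, then $e=\gamma xe=\gamma e$. Hence $\gamma\in\Gamma_F$ and $\gamma x\in M_\chi(f^*Q)$. This proves \eqref{eq:intersect}.

By (T3), $G_\chi(f^*Q)$ is a subgroup of $G_\chi(Q)$. So \eqref{eq:intersect} shows that $M_\chi(f^*Q)$ is normal in $G_\chi(f^*Q)$. By (T2) for $P\subset f^*Q$, the group $M_\chi(P)$ is normal in $G_\chi(P)$.
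\end{proof}

\subsection{Reductivity}
\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $K$ be semisimple, and take $\chi$ as in Part \ref{it:normal}. By Lemma \ref{lm:generic}, $P$ is a direct sum of shifts of simple perverse sheaves. The shifts are zero because $P$ is perverse. In a Serre quotient, a simple object stays simple or becomes zero. So $P$ is semisimple in the Tannakian category of Fact \ref{ft:tannaka}. Thus $G_\chi(P)$ has the faithful semisimple representation $\omega_\chi(P)$, and is reductive. The unipotent radical of the normal subgroup $M_\chi(P)$ is normal in $G_\chi(P)$, hence trivial. This proves Part \ref{it:reductive}. The last assertion of the theorem follows from Lemma \ref{lm:uncountable}.
\end{proof}

\end{document}
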